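\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Embedding inverse monoids via subset expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the Boone--Higman problem for inverse monoids: a finitely generated inverse monoid has solvable word problem if and only if it embeds in a finitely presented congruence-free inverse monoid. The latter can even be chosen to have a finite presentation as a monoid.

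The proof uses the semidirect product of a group with the semilattice of all subsets of a set on which it acts. Three infinite subsets suffice to convert every relation of an inverse monoid into a relation of the group. The same device answers a question of Gray and Kambites. Every recursively presented inverse monoid is a subsemigroup of a finitely presented special inverse monoid, but there is a recursively presented special inverse monoid that is a submonoid of none.
\end{abstract}
\maketitle

\section{Introduction}
Embedding theorems translate algorithmic properties of an algebra into structural ones. The model is Higman's theorem \cite{Hi61} that a finitely generated group is recursively presented exactly when it is a subgroup of a finitely presented group. Boone and Higman \cite{BH74} conjectured that solvability of the word problem is characterised in the same way by finitely presented \emph{simple} groups. The history is surveyed in \cite{BBMZ}, and a proof has recently been announced in \cite{OA}. This paper treats the corresponding problems for inverse monoids. Our tool is the subset expansion $\mathcal{S}(G)=\mathcal{P}(G)\rtimes G$ studied by Gould and Johnson \cite{GJ}, which is an inverse monoid whenever $G$ is a group. Unlike the prefix and Szendrei expansions it admits infinite subsets. In \cite[Subsection 4.3]{GJ} these are used to carry out infinitely many deductions at once, provided that the deductions share a fixed skeleton. We put infinite subsets to a similar use, deriving all the relations of an inverse monoid from finitely many by one fixed calculation.

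We apply this to two problems. The first is the Boone--Higman problem, in which simple groups are replaced by congruence-free inverse monoids. For semigroups in general the problem was taken up by Maltcev \cite{Ma13}, who embedded every finite semigroup in a finitely presented congruence-free monoid; further congruence-free monoids are constructed in \cite{ACMU,Bi09}. For inverse semigroups, Belyaev \cite{Be84} proved the analogue of Higman's theorem, but we know of no analogue of the Boone--Higman characterisation. We prove that a finitely generated inverse monoid has solvable word problem if and only if it embeds in a congruence-free \emph{inverse} monoid that is finitely presented (Theorem~\ref{thm:BH}). Our presentation is finite even as a monoid presentation. This is a stronger requirement, which free inverse monoids already fail \cite{Sch75}.

The second problem concerns \emph{special} inverse monoids, whose defining relations all have the form $w=1$. Gray and Kambites \cite[Question 5.13]{GK} ask whether every recursively presented special inverse monoid embeds in a finitely presented one, as a subsemigroup or even as a submonoid. We show that the answer is yes for subsemigroups, where the given inverse monoid need not be special, and no for submonoids (Theorem~\ref{thm:special}). The positive part strengthens Belyaev's theorem.

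Several other ingredients are borrowed. We extend partial bijections to permutations by imitating Sch\"affer's unitary dilation \cite{Sc55}, and we recover them from commutators that are products of $3$-cycles, as is usual for topological full groups \cite{Ne19}. The HNN extensions of Subsection~\ref{sub:group} are a variant of Higman's rope trick. We build a self-similar object from the recursion theorem in the spirit of the fixed-point tile sets of \cite{DRS}, and we obtain a finite presentation by making an endomorphism inner, as in \cite{Gr98}. We claim no priority for the general plan of combining self-reference with a self-embedding. Nothing below depends on \cite{OA};the main external input is the undistorted Higman embedding of \cite{BORS}.

Section 2 collects what we need about actions of inverse monoids and constructs a finitely presented group $G$, which is then fixed. Section 3 shows how subsets convert relations of inverse monoids into relations of $G$. The embedding theorems occupy Section 4. There we deal with special inverse monoids (Subsection~\ref{sub:special}), construct an inverse monoid containing a scaled copy of itself (Subsection~\ref{sub:self}) and extend it to a congruence-free one (Subsection~\ref{sub:cf}). Two questions close the paper.

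\section{Preliminaries}
Background may be found in \cite{La} for inverse monoids, in \cite{LS} for HNN extensions and in \cite{Ro} for computability. Maps act on the left and $0\in\N$. Every alphabet contains a formal inverse $y^{-1}\neq y$ of each of its letters $y$; we omit the inverses when listing letters. A presentation is \emph{recursive} if its relations are recursively enumerable. A monoid is \emph{congruence-free} if its only congruences are equality and the universal relation.

\subsection{Inverse monoids and their graphs}
\begin{definition}(Graph, transition monoid)
A \emph{graph} over a finite alphabet $\Sigma$ is a set $Z$ of vertices, with a base vertex $o$, on which each $y\in\Sigma$ acts as a partial bijection and $y^{-1}$ acts as its inverse. These maps generate an inverse monoid $H(Z)$, the \emph{transition monoid}. We write $|x|$ for the least length of a word $u$ with $uo=x$, and call $Z$ \emph{connected} if $|x|<\infty$ for all $x\in Z$. The graph is \emph{computable} if $Z$ is a decidable set and the letters act by computable maps with decidable domains.
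\end{definition}

A finitely generated inverse monoid $M$ is the transition monoid of its Wagner--Preston graph. This has vertex set $M$, and $u$ sends $x$ to $ux$ provided that $u^{-1}ux=x$.

\begin{definition}(Covering)
Let $x\in Z$ and $x'\in Z'$ be vertices of graphs over $\Sigma$. We say that $x'$ \emph{$m$-covers} $x$ if, for all words $u,v$ of length at most $m$,
\begin{enumerate}
\item $ux'$ is defined if and only if $ux$ is defined;
\item if $ux'$ and $vx'$ are defined and equal, then $ux=vx$.
\end{enumerate}
We write $Z\equiv_m Z'$ if the base vertices $m$-cover each other.
\end{definition}

\begin{remark}\label{rem:cover}
Covering is transitive. If $Z\equiv_mZ'$ and $x=uo$ with $|u|=|x|\leq m$, then $x'=uo'$ satisfies $|x'|=|x|$, and $x$ and $x'$ $(m-|x|)$-cover each other. Connected graphs with $Z\equiv_mZ'$ for all $m$ are isomorphic.
\end{remark}

\begin{lemma}\label{lem:seed}
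Let $M$ be a finitely generated inverse monoid with solvable word problem. There are a connected computable graph $X$ and a computable function $\beta_0$ such that $M$ is a submonoid of $H(X)$ and, for all $m$, every vertex of $X$ is $m$-covered by some $x'\in X$ with $|x'|\leq\beta_0(m)$.
\end{lemma}
\begin{proof}
Identify the union of countably infinitely many copies of the Wagner--Preston graph of $M$ computably with $\N$. Put $X=\N\times\N$ and $o=(0,0)$. Let the generators of $M$ act on $\{0\}\times\N$ through this identification and fix all other vertices. Add letters $\mu:(i,j)\mapsto(i+1,j)$ and $\delta:(i,i)\mapsto(i+1,i+1)$. Then $X$ is connected and computable, and $M$ is a submonoid of $H(X)$. It remains to compute, given $m$, a finite set containing an $m$-cover of each $x=(i,j)$.

If $i>m$, then no word of length at most $m$ takes $x$ into $\{0\}\times\N$. So $x$ is $m$-covered by $(m+1,m+1+j-i)$ if $|j-i|\leq m$, and by $(m+1,2m+2)$ otherwise. If $i\leq m$ and some word of length at most $m$ takes $x$ to the diagonal, then $|x|\leq3m$ and we use $x$ itself.

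In the remaining case, let $j$ correspond to $x_0\in M$. Let $e$ be the product of the idempotents $u^{-1}u$, where $u$ runs over the words of length at most $m$ in the generators of $M$ that are defined at $x_0$. All these words are defined at $e$, and $ex_0=x_0$, so $e$ $m$-covers $x_0$ in the Wagner--Preston graph. Let $j'$ correspond to $e$ in the first copy that contains no number $\leq 2m$. Neither $(i,j)$ nor $(i,j')$ reaches the diagonal in $m$ steps. Hence $(i,j')$ $m$-covers $(i,j)$. There are only finitely many possibilities for $e$, and they can be listed from $m$.
\end{proof}

\subsection{Subset expansions of group actions}
\begin{definition}(Subset expansion)
Let a group $G$ act on a set $\Lambda$. Then $\mathcal{S}(G,\Lambda)$ is the inverse monoid $\mathcal{P}(\Lambda)\rtimes G$ with product $(A,g)(A',g')=(A\cup gA',gg')$. We abbreviate $(\emptyset,g)$ to $g$ and, for $V\subseteq\Lambda$, we put $e_V=(\Lambda\setminus V,1)$.
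\end{definition}

For $\Lambda=G$ this is the monoid $\mathcal{S}(G)$ of \cite{GJ}. For any transitive action it embeds in $\mathcal{S}(G)$, by taking preimages under an orbit map.

\begin{remark}\label{rem:subsets}
The expansion acts on $\Lambda$ by partial bijections, with $e_V$ acting as the identity map of $V$. If $gV\subseteq V'$, then $ge_V=e_{V'}ge_V$ and $e_Vg^{-1}=e_Vg^{-1}e_{V'}$ in $\mathcal{S}(G,\Lambda)$. If $g$ fixes $V$ pointwise, then $ge_V$, $e_V$ and $e_Vg$ act in the same way on $\Lambda$.
\end{remark}

\subsection{A finitely presented group}\label{sub:group}
We write $|g|_C$ for word length in a group $C$ with a given generating set.

\begin{theorem}\cite[Theorem 1.1]{BORS}, \cite{OS01}\label{thm:BORS}
Every finitely generated group $C$ with solvable word problem embeds in a finitely presented group $G$ with solvable word problem in such a way that, for some integer $c\geq 1$, we have $|g|_C\leq c|g|_G$ for all $g\in C$.
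\end{theorem}

Let $C$ be a group, and let $x_0,x_1,\ldots\in C$ carry positive integer \emph{weights} $L_0,L_1,\ldots$. In the free group $F$ on $p,q$, the elements $q_j=p^jq^{L_j}p^{-j}$ freely generate a subgroup $F_0$. Define $\theta:F_0\to C$ by $\theta(q_j)=x_j$, and form the HNN extension
\[C^\sharp=\langle\, C\times F,\ s\mid sq_js^{-1}=x_jq_j\ (j\in\N)\,\rangle.\]
The length in $F$ of a reduced product of elements $q_j^{\pm1}$ is at least each index involved, and at least the sum of the weights involved. So, if the word problem of $C$ is solvable and the $x_j$ and $L_j$ are computable, membership of the associated subgroups is decidable. By Britton's lemma the word problem of $C^\sharp$ is then solvable, uniformly in these data.

A \emph{pinch} is a word $s^{\pm1}us^{\mp1}$ such that it and $u$ represent $(1,f)$ and $(\theta(f),f)$, in some order, for some $f\in F_0$. By repeated use of Britton's lemma, every word representing an element of $C\times F$ is a product of pinches and letters other than $s^{\pm1}$. Killing $C$ and $s$ retracts $C^\sharp$ onto $F$, so $|f|_F$ is at most the length of the pinch. Therefore
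\begin{equation}\label{eq:pinch}
\parbox{0.82\textwidth}{$\theta(f)$ is a product of elements $x_j^{\pm1}$ whose total weight is at most the length of the pinch.}
\end{equation}

\begin{definition}(The groups $D_\pi$)
Let $\pi$ be a program enumerating a set $W_\pi$ of words over a finite alphabet $B$. Let $r_j$ be the word printed at step $j$, or the empty word if there is none. We define $D_\pi$ to be $C^\sharp$, where $C$ is the free group on $B$, $x_j=r_j$ and $L_j=|r_j|+1$. Its generators are $B\cup\{p,q,s\}$. Whenever the free group on $B$ acts on a set, we let the letters $p,q,s$ act trivially.
\end{definition}

Observe that in $D_\pi$ each word of $W_\pi$ lies in the subgroup generated by $p,q,s$. If all words of $W_\pi$ act trivially on a set, then $D_\pi$ acts on it. We also need a local form of this fact.

\begin{lemma}\label{lem:local}
Let the free group on $B$ act on a set containing a point $\omega$. Let $w$ be a word of length at most $n$ representing $1$ in $D_\pi$. Suppose that each word of $W_\pi$ of length at most $n$ fixes $w'\omega$ for every suffix $w'$ of $w$. Then $w\omega=\omega$.
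\end{lemma}
\begin{proof}
Suppose that $uw'$ is a suffix of $w$ and that $u$ represents $(g,f)\in C\times F$. We show by induction on $|u|$ that $uw'\omega=gw'\omega$; the case $u=w$ is the lemma. It is enough to treat a pinch $u=s^{\pm1}u's^{\mp1}$. By \eqref{eq:pinch}, $\theta(f)$ fixes $w'\omega$. Hence so does $g$ and, by induction, so does $u'$. Since $s$ acts trivially, so does $u$.
\end{proof}

\begin{proposition}\label{prop:G}
There is an infinite finitely presented group $G$ with solvable word problem such that, from $B$ and $\pi$, one can compute an embedding $D_\pi\leq G$ satisfying
\begin{equation}\label{eq:scale}
32\,|d|_{D_\pi}\leq|d|_G\qquad(d\in D_\pi).
\end{equation}
\end{proposition}
\begin{proof}
Let $C$ be the direct sum of copies of the groups $D_\pi$, one for each triple $(B,\pi,L)$, where $L\geq1$ and $B$ runs over one alphabet of each size. List the generators of all the summands as $x_0,x_1,\ldots$, giving weight $L$ to those of the summand $(B,\pi,L)$. The resulting group $C^\sharp$ is generated by its three new letters and has solvable word problem.

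Suppose that a word of length $n$ in these letters represents an element $d$ of the summand $(B,\pi,L)$. By \eqref{eq:pinch}, $d$ is a product of elements $x_j^{\pm1}$ of total weight at most $n$. Projecting to the summand gives $L|d|_{D_\pi}\leq n$. Now apply Theorem~\ref{thm:BORS} to $C^\sharp$ and use the summands with $L=32c$.
\end{proof}

From now on we fix $G$, together with a finite monoid presentation for it over an alphabet $\Gamma$ in which all relations have the form $w=1$. The generators of $D_\pi$ are regarded as words over $\Gamma$ when necessary. By \eqref{eq:scale}, membership of $D_\pi$ in $G$ is decidable uniformly in $\pi$. We let $T=T_\pi$ be the set of shortlex least representatives of the left cosets $gD_\pi$, and write $|\tau|=|\tau|_G$ for $\tau\in T$.

\section{Dilations in subset expansions}
Let $Z$ be a graph over $\Sigma$. We enlarge $Z$ so that a vertex at which a letter is undefined is carried off along an infinite ray, never to return.

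\begin{definition}(Dilation)
Let $R=\Z\cup\{i':i\geq0\}\cup\{i'':i\leq0\}$, and put $|i'|=|i''|=|i|$. Thus $R$ is a union of four rays, two of them in $\Z$. Put
\[\widehat Z=R\times Z,\qquad J=\{i\in\Z:i\geq0\}\times Z,\qquad K=\{i\in\Z:i\leq0\}\times Z.\]
The alphabet $B=\{a,b,\sigma\}\cup\{h_y:y\in\Sigma\}$ acts on $\widehat Z$ by the following permutations, which fix all points not mentioned:
\begin{align*}
a&:(i,x)\leftrightarrow(i',x)\quad(i\geq0),& \sigma&:(i,x)\mapsto(i+1,x)\quad(i\in\Z),\\
b&:(i,x)\leftrightarrow(i'',x)\quad(i\leq0),& h_y&:(1,x)\leftrightarrow(0,yx)\quad(yx\text{ defined}).
\end{align*}
For $y\in\Sigma$ and a word $u=y_1\cdots y_n$ over $\Sigma$, define words over $B$ by
\[g_y=h_y\sigma,\qquad g_u=g_{y_1}\cdots g_{y_n},\qquad\kappa_u=(g_uag_u^{-1}b)^2.\]
\end{definition}

\begin{lemma}\label{lem:dilation}
Let $y\in\Sigma$, let $u$ be a word over $\Sigma$, and let $w$ be a word over $B$ with $|w|\leq m$.
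\begin{enumerate}
\item We have $g_yJ\subseteq J$ and $g_y^{-1}K\subseteq K$.
\item A point $\omega\in J$ satisfies $g_u\omega\in K$ if and only if $\omega=(0,x)$ with $ux$ defined, and then $g_u\omega=(0,ux)$.
\item The action of $\kappa_u$ on $\widehat Z$ depends only on the action of $u$ on $Z$.
\item If $x'$ $m$-covers $x$, then $(\rho,x')$ $m$-covers $(\rho,x)$, and $w(\rho,x')$ and $w(\rho,x)$ have the same first coordinate.
\item If $|\rho|\geq m+2$, then $w(\rho,x)=(\rho_1,x)$ with $|\rho_1|\geq2$. The ray of $\rho_1$ and the difference $|\rho_1|-|\rho|$ depend only on $w$ and the ray of $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The permutation $g_y$ preserves $\Z\times Z$ and sends $(i,x)$ to $(i+1,x)$ for $i\geq1$. It sends $(0,x)$ to $(0,yx)$ if this is defined, and to $(1,x)$ otherwise. This gives (1) and (2).

(3) The involution $g_uag_u^{-1}$ exchanges $a\omega$ with $g_u\omega$ for $\omega\in J$, and $b$ exchanges $\omega$ with $b\omega$ for $\omega\in K$. By (2), their supports meet exactly in the points $(0,ux)$. So $g_uag_u^{-1}b$ consists of fixed points, transpositions and the $3$-cycles
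\[(0',x)\mapsto(0,ux)\mapsto(0'',ux)\mapsto(0',x)\qquad(ux\text{ defined}).\]
Its square is determined by these $3$-cycles.

(4) By induction on $|w|$, there are $\rho_1\in R$ and a word $v$ over $\Sigma$ with $|v|\leq|w|$ such that $w(\rho,x')=(\rho_1,vx')$ and $w(\rho,x)=(\rho_1,vx)$. Both assertions follow.

(5) The first coordinate never reaches $0$ or $1$, so each $h_y$ acts trivially along the way.
\end{proof}

Suppose that every word of $W_\pi$ acts trivially on $\widehat Z$. Then $D_\pi$ acts on $\widehat Z$, and $G$ has the \emph{induced action} on $\Lambda=T\times\widehat Z$:
\[g(\tau,\omega)=(\tau',d\omega),\qquad\text{where }g\tau=\tau'd,\ \tau'\in T,\ d\in D_\pi.\]
We identify $\widehat Z$ with $Y=\{1\}\times\widehat Z$, so that $Y$, $J$ and $K$ are subsets of $\Lambda$. Finitely many relations between $G$ and these three subsets now account for all relations of $H(Z)$.

\begin{proposition}\label{prop:key}
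Suppose that every word of $W_\pi$ acts trivially on $\widehat Z$, and that $W_\pi$ contains $a^2$, $b^2$ and each $\kappa_u\kappa_v^{-1}$ for which $u=v$ in $H(Z)$. Let $Q$ be the monoid generated by $\Gamma$ and symbols $e_Y,e_J,e_K$, subject to the relations of $G$ and the following, where $y$ ranges over $\Sigma$:
\begin{enumerate}[label=\textnormal{(R\arabic*)}]
\item $e_Y,e_J,e_K$ are commuting idempotents;
\item $e_Ye_J=e_J$, \ $g_ye_J=e_Jg_ye_J$, \ $e_Kg_y=e_Kg_ye_K$, \ and $ge_Y=e_Yge_Y$ for $g\in B$;
\item $ge_Y=e_Y$ for $g=p,q,s$; \ $gae_J=ae_J$ for $g=b,\sigma,h_y$; \ $e_Kbg=e_Kb$ for $g=a,\sigma,h_y$.
\end{enumerate}
These relations hold in the action of $\mathcal{S}(G,\Lambda)$ on $\Lambda$, where $e_Kg_ue_J$ acts as $(0,x)\mapsto(0,ux)$. Moreover, $u\mapsto e_Kg_ue_J$ defines a semigroup embedding of $H(Z)$ in $Q$.
\end{proposition}
\begin{proof}
The statements about the action follow from Remark~\ref{rem:subsets} and Lemma~\ref{lem:dilation}(1) and (2). For the rest we work in $Q$. By (R1) and (R2),
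\[(e_Kg_ue_J)(e_Kg_ve_J)=(e_Kg_ue_K)(e_Jg_ve_J)=e_Kg_{uv}e_J.\]

Let $r\in W_\pi$. In $G$ it is a product of $p,q,s$ and their inverses, so $re_Y=e_Y$. For any word $w$ over $B$ we have $we_Y=e_Ywe_Y$, and hence $w^{-1}rwe_Y=e_Y$. Since $e_J=e_Ye_J$, the element $we_J$ therefore depends only on the image of $w$ in the group $\langle B\mid W_\pi\rangle$. Using this and (R3), we obtain
\[e_Kb\,\kappa_u\,ae_J=e_Kb\,(g_uag_u^{-1})\,bg_ua\,(g_u^{-1}b)\,ae_J=e_Kb^2g_ua^2e_J=e_Kg_ue_J.\]
So every equality $u=v$ of $H(Z)$ yields
\[e_Kg_ue_J=e_Kb\,\kappa_u\,ae_J=e_Kb\,\kappa_v\,ae_J=e_Kg_ve_J.\]
The map is thus a well-defined morphism, and the action on $\Lambda$ shows that it is injective.
\end{proof}

\section{Embedding theorems}
We give two applications of Proposition~\ref{prop:key}. The first uses only the shape of its relations.

\subsection{Special inverse monoids}\label{sub:special}
\begin{theorem}\label{thm:special}\leavevmode
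\begin{enumerate}
\item Every recursively presented inverse monoid embeds as a subsemigroup in a finitely presented special inverse monoid.
\item There is a finitely generated, recursively presented special inverse monoid that does not embed as a submonoid in any finitely presented special inverse monoid.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Every recursively presented inverse semigroup embeds in a finitely presented one \cite{Be84}, so we may assume that the given monoid $M$ is finitely generated. Let $Z$ be its Wagner--Preston graph. Let $\pi$ enumerate $a^2$, $b^2$ and the words $\kappa_u\kappa_v^{-1}$ with $u=v$ in $M$. By Lemma~\ref{lem:dilation}(3), Proposition~\ref{prop:key} applies.

In an inverse monoid satisfying (R1) and the relations of $G$, each relation of (R2) and (R3) is equivalent to one of the form $we_V=e_V$ with $V\in\{Y,J,K\}$: multiply by a unit and, for the relations involving $e_K$, invert. Take new generators $t_Y,t_J,t_K$ and read $e_V$ as $t_Vt_V^{-1}$. Let $S$ be the special inverse monoid generated by these and $\Gamma$, subject to the relations of $G$, the three relations $t_V^{-1}t_V=1$, and
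\[t_V^{-1}wt_V=1\quad\text{for each of the relations }we_V=e_V.\]
The last relation makes $wt_V$ an inverse of $t_V^{-1}$. Thus $wt_V=t_V$, and so $we_V=e_V$. We therefore have morphisms $M\to Q\to S$.

The sets $\Lambda,Y,J,K$ are countably infinite. Letting $t_V$ act as any bijection from $\Lambda$ onto $V$ gives an action of $S$ on $\Lambda$ compatible with that of $Q$. Hence $M\to S$ is injective.

(2) We first recall from \cite{IMM} why each right unit of a special inverse monoid $S$ lies in the submonoid $S_0$ generated by the prefixes of the relators. Let a letter $y$ act on the right of $S_0$ by $x\mapsto xy$ whenever $xy\in S_0$. In that case $xy$ is a right unit, so $xyy^{-1}=x$. Thus $y$ and $y^{-1}$ act as mutually inverse partial bijections. Each relator acts as the identity, so $S$ acts. A right unit is defined everywhere, in particular at $1$, and so lies in $S_0$.

A product of right units is a unit only if every factor is. So, if $S$ is finitely presented, we can enumerate the words representing right units that are not units. They are the words equal to a product of prefixes that involves one of the finitely many non-unit prefixes.

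Choose a recursively enumerable, undecidable set $E\subseteq\N$. Put $v_n=z^{-1}x^{-n}yx^nz$ and
\[M=\mathrm{Inv}\langle x,y,z\mid v_n^{-1}v_n=1\ (n\in\N),\ \ v_nv_n^{-1}=1\ (n\in E)\rangle.\]
On $\Z\times\N$ let $z$ act as a bijection onto $\{0\}\times\N$, and let $x(i,j)=(i+1,j)$. Let $y$ fix $(i,j)$ if $i\in E$, and send it to $(i,j+1)$ otherwise. Then $v_n$ acts as an everywhere defined injection, which is onto exactly when $n\in E$. So $M$ acts, and its right unit $v_n^{-1}$ is a unit exactly when $n\in E$. The same holds in any inverse monoid containing $M$ as a submonoid. If that monoid were special and finitely presented, we could enumerate $\N\setminus E$, a contradiction.
\end{proof}

\subsection{A self-similar graph}\label{sub:self}
Let $M$ be a finitely generated inverse monoid with solvable word problem. Take $X$ and $\beta_0$ from Lemma~\ref{lem:seed}, let $\Delta$ be the alphabet of $X$, and form the disjoint union
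\[\Sigma=\Gamma\cup\Delta\cup\{t,e_Y,e_J,e_K\}.\]
This determines $B$. We seek a graph over $\Sigma$ that is built from its own dilation, together with a program that enumerates the relations of that dilation. To begin with, $\pi$ is arbitrary.

For $\gamma\in\Gamma$ and $\tau\in T$, write $\gamma\tau=\tau'd$ with $\tau'\in T$ and $d\in D_\pi$. Choose a shortest word $w(\gamma,\tau)$ for $d$ in the generators of $D_\pi$. We do this computably, and so that $w(\gamma^{-1},\tau')=w(\gamma,\tau)^{-1}$.

\begin{definition}(The graph $\Phi(Z)$)
Let $Z$ be any graph over $\Sigma$. Call the elements of $\Lambda=T\times\widehat Z$ \emph{cells}, regard $Y,J,K$ as sets of cells as before, and put $\lambda_0=(1,0,o)$. Each $\gamma\in\Gamma$ permutes the cells by $\gamma(\tau,\omega)=(\tau',w(\gamma,\tau)\omega)$.

The vertices of $\Phi(Z)$ are the triples $(\lambda_1\cdots\lambda_k,g,\xi)$ consisting of a finite list of cells, an element $g\in G$ and a vertex $\xi\in X$. The base vertex consists of the empty list, $1\in G$ and the base vertex of $X$. The letters act as follows.
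\begin{itemize}
\item A letter of $\Gamma$ acts on the first cell or, if the list is empty, multiplies $g$ on the left.
\item A letter of $\Delta$ acts on $\xi$.
\item The letter $t$ places $\lambda_0$ at the front of the list.
\item The letter $e_V$ is the identity map of the set of vertices having a first cell that lies in $V$.
\end{itemize}
\end{definition}

At this stage the relations of $G$ need not hold on $\Lambda$. Let $Z_0$ be a single vertex fixed by all letters, and put $Z_{k+1}=\Phi(Z_k)$. These graphs are computable, uniformly in $k$ and $\pi$. Compute $\nu\geq2$ such that each letter of $B$ is represented in $G$ by a word of length at most $\nu$. Define $\beta(0)=1$ and, for $m\geq1$,
\begin{equation}\label{eq:beta}
\beta(m)=m\bigl(m+1+\nu(3\beta(l)+2)\bigr)+m+1+\beta_0(m),\qquad l=\lfloor m/8\rfloor.
\end{equation}
In particular $\beta(m)>m$. Say that a word over $B$ of length $m$ is \emph{accepted} if it fixes $(\rho,x)$ for all $\rho\in R$ and all $x\in Z_{2\beta(m)}$ with $|x|\leq\beta(m)$. By Lemma~\ref{lem:dilation}(5) only finitely many $\rho$ need be tested, so acceptance is decidable uniformly in $\pi$.

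Kleene's recursion theorem \cite[Chapter 11]{Ro} states that for each computable map $\pi\mapsto\pi'$ on programs there is a $\pi$ with $W_\pi=W_{\pi'}$. We may therefore fix $\pi$ such that
\[W_\pi\text{ is exactly the set of accepted words.}\]
We must show that these finite tests give the right answers. We use two properties of a graph.

\begin{definition}(Sound and rich graphs)
A graph $Z$ over $\Sigma$ is \emph{$n$-sound} if every word of $W_\pi$ of length at most $n$ fixes every $(\rho,x)\in\widehat Z$ with $|x|\leq n$. It is \emph{$n$-rich} if, whenever $\beta(m)\leq n$, each vertex $x$ with $|x|\leq n$ is $m$-covered by some $x'\in Z$ with $m<|x'|\leq\beta(m)$.
\end{definition}

\begin{lemma}\label{lem:sound}
Let $Z$ be $n$-sound and let $(\tau,\rho,x)$ be a cell.
\begin{enumerate}
\item If words $w,w'$ in the generators of $D_\pi$ represent the same element and $|w|+|w'|+|x|\leq n$, then $w(\rho,x)=w'(\rho,x)$.
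\item Let $u$ be a word over $\Gamma$ with $|u|+|\tau|\leq2n+2$, and suppose that $|x|\leq n/2$. Write $u\tau=\tau'd$ with $\tau'\in T$, and let $w$ be a shortest word for $d\in D_\pi$. Then
\[u(\tau,\rho,x)=(\tau',w(\rho,x)),\qquad|w|\leq\min\{(|u|+|\tau|)/16,\ n/6\}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each letter changes $|x|$ by at most $1$, so Lemma~\ref{lem:local} applies to $w^{-1}w'$.

(2) We have $|\tau'|\leq|u|+|\tau|$, so \eqref{eq:scale} gives $|w|\leq(|u|+|\tau|)/16\leq(n+1)/8$. As $|w|$ is an integer, $|w|\leq n/6$.

The formula is clear for the empty word. Suppose that $u=\gamma u_1$ and that the formula holds for $u_1$, with $\tau_1$ and $w_1$ in place of $\tau'$ and $w$. Then $u(\tau,\rho,x)=(\tau',w(\gamma,\tau_1)w_1(\rho,x))$. Since $1+|\tau_1|\leq|u|+|\tau|$, each of $w(\gamma,\tau_1)$, $w_1$ and $w$ has length at most $n/6$. Now apply (1).
\end{proof}

\begin{lemma}\label{lem:contract}
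If $Z$ and $Z'$ are $n$-sound and $Z\equiv_nZ'$, then $\Phi(Z)\equiv_{2n+2}\Phi(Z')$.
\end{lemma}
\begin{proof}
A word of length at most $2n+2$, applied to the base vertex, creates only cells $u\lambda_0$ with $u$ a word over $\Gamma$ of length at most $2n+2$. By Lemma~\ref{lem:sound}, $u\lambda_0=(\tau,w(0,o))$, where $\tau$ and $w$ depend only on $u$, and $|w|\leq n$. By Lemma~\ref{lem:dilation}(4), the graphs $Z$ and $Z'$ agree on whether such a cell lies in $Y$, $J$ or $K$, and on whether two such cells are equal. This includes whether one of them equals $\lambda_0$.

By induction on its length, the word is therefore defined at both base vertices or at neither. When defined, it produces the same list of words $u$ and the same elements of $G$ and $X$ in each graph. Consequently the same pairs of words give equal vertices.
\end{proof}

\begin{lemma}\label{lem:rich}
If $Z$ is $n$-sound and $n$-rich, then $\Phi(Z)$ is $(n+1)$-rich.
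\end{lemma}
\begin{proof}
Let $z\in\Phi(Z)$ with $|z|\leq n+1$, and let $\beta(m)\leq n+1$. If $m=0$, then the image of the base vertex under $t$ is a suitable cover. So let $m\geq1$ and $l=\lfloor m/8\rfloor$. By \eqref{eq:beta}, $m\leq n$ and $\beta(l)\leq n/2$. By Lemma~\ref{lem:sound}(2), each cell $(\tau,\rho,x)$ of $z$ has $|\tau|\leq n+1$ and $|x|\leq n/2$. That lemma thus describes the action on these cells of all words over $\Gamma$ of length at most $m$.

The letters of $\Delta$ act independently of the others. We replace the $X$-coordinate of $z$ by an $m$-cover $\xi'$ with $|\xi'|\leq\beta_0(m)$, and suppress this coordinate from the notation. Fix $g'\in G$ with $|g'|_G=m+1$.

Call a cell $(\tau,\rho,x)$ \emph{small} if $|\tau|\leq m$, $|\rho|\leq l+1$ and $|x|\leq l$. Let $j\leq m$ be maximal such that $z$ begins with $j$ small cells, and let $z_0$ be what is left when they are removed. We choose a vertex $z_0'$, and obtain $z'$ by placing the same $j$ cells in front of it.

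If $j=m$, then words of length at most $m$ neither inspect nor alter $z_0$. We take $z_0'=(\emptyset,g')$, and $z'$ $m$-covers $z$. If $j<m$, we arrange that for all words $u,v$ over $\Gamma$ of length at most $m$:
\begin{enumerate}[label=(\roman*)]
\item $t^{-1}$ is undefined at both $uz_0$ and $uz_0'$;
\item each $e_V$ is defined at both of these vertices or at neither;
\item $uz_0'=vz_0'$ implies $uz_0=vz_0$.
\end{enumerate}
Then a word of length at most $m$ is either undefined at both $z$ and $z'$, or takes them to $uz_0$ and $uz_0'$, for a common $u$, preceded by a common list of cells. By (iii), $z'$ again $m$-covers $z$.

If $z_0$ has no cells, then $z_0'=(\emptyset,g')$ satisfies (i)--(iii). Otherwise its first cell $(\tau,\rho,x)$ is not small, and there are three cases.

(a) Suppose that $|\tau|>m$. We again take $z_0'=(\emptyset,g')$. Since $\tau$ is shortest in its coset, $u\tau\notin D_\pi$. Thus $t^{-1}$ and all the $e_V$ are undefined at $uz_0$, as they are at $uz_0'$. If $uz_0'=vz_0'$, then $u=v$ in $G$, and Lemma~\ref{lem:sound}(2) gives (iii).

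(b) Suppose that $|\tau|\leq m$ and $|\rho|\geq l+2$. Take $z_0'=((\tau,\rho',o),g')$, where $\rho'$ lies on the ray of $\rho$ and $|\rho'|=l+2$. By Lemma~\ref{lem:sound}(2), $u$ acts on the $\widehat Z$-coordinates of the two first cells through a common word of length at most $l$. So (i)--(iii) follow from Lemma~\ref{lem:dilation}(5).

(c) Suppose that $|\tau|\leq m$, $|\rho|\leq l+1$ and $|x|>l$. As $Z$ is $n$-rich, $x$ has an $l$-cover $x'$ with $l<|x'|\leq\beta(l)\leq n/2$. Take $z_0'=((\tau,\rho,x'),g')$. Once more $u$ acts through a common word of length at most $l$. Such a word moves neither $x$ nor $x'$ to $o$, which gives (i). Lemma~\ref{lem:dilation}(4) gives (ii) and (iii).

It remains to estimate $|z'|$. Its $G$-coordinate shows that $|z'|>m$. It has at most $m$ cells $(\tau,\rho,x)$, each with $|\tau|\leq m$, $|\rho|\leq l+2$ and $|x|\leq\beta(l)$. For each of them, Lemma~\ref{lem:dilation}(2) and the letters $\sigma,a,b$ provide a word $v$ over $B$ with $v(0,o)=(\rho,x)$ and
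\[|v|\leq2|x|+|\rho|+1\leq3\beta(l)+2.\]
Represent $\tau v\in G$ by a word $u$ over $\Gamma$ of length at most $m+\nu|v|$. By \eqref{eq:beta}, both $|u|$ and $2|v|$ are at most $n$. The two parts of Lemma~\ref{lem:sound} now give $u\lambda_0=(\tau,v(0,o))=(\tau,\rho,x)$. So we reach $z'$ by first producing $\xi'$ and $g'$, and then applying a word $ut$ for each cell. By \eqref{eq:beta} this takes at most $\beta(m)$ letters.
\end{proof}

\begin{proposition}\label{prop:fixed}
There is a connected graph $\Omega$ over $\Sigma$ such that $\Omega\cong\Phi(\Omega)$ and $W_\pi$ is the set of all words over $B$ acting trivially on $\widehat\Omega$.
\end{proposition}
\begin{proof}
We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
\text{the graphs $Z_k$ with $k\geq2n$ are $n$-rich and pairwise $\equiv_{2n}$-related.}
\end{equation}
This is vacuous for $n=0$. Assume it for all values up to $n$, and let $k\geq2n$. We claim that $Z_k$ is $n$-sound. Take $r\in W_\pi$ of length $m\leq n$ and $x\in Z_k$ with $|x|\leq n$. Since $r$ is accepted, by Lemma~\ref{lem:dilation}(4) it suffices to find an $m$-cover $\tilde x\in Z_{2\beta(m)}$ of $x$ with $|\tilde x|\leq\beta(m)$.

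If $\beta(m)\geq n$, then $Z_k\equiv_{2n}Z_{2\beta(m)}$, and Remark~\ref{rem:cover} provides $\tilde x$. If $\beta(m)<n$, then richness gives an $m$-cover $x'\in Z_k$ with $|x'|\leq\beta(m)$. By \eqref{eq:ind} for the value $\beta(m)$ we have $Z_k\equiv_{2\beta(m)}Z_{2\beta(m)}$, and we apply Remark~\ref{rem:cover} to $x'$. This proves the claim. Lemmas~\ref{lem:contract} and~\ref{lem:rich} now give \eqref{eq:ind} for $n+1$.

Let $\Omega$ consist of the words defined at the base vertex of $Z_k$ for all large $k$, two words being identified if they give the same vertex for all large $k$. This is a connected graph with $\Omega\equiv_{2n}Z_k$ whenever $k\geq2n$. By Remark~\ref{rem:cover} and Lemma~\ref{lem:dilation}(4), $\Omega$ is $n$-sound for every $n$, so all words of $W_\pi$ act trivially on $\widehat\Omega$. Conversely, a word of length $m$ acting trivially on $\widehat\Omega$ is accepted, because $\Omega\equiv_{2\beta(m)}Z_{2\beta(m)}$.

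It follows that $\Gamma$ acts on the cells of $\Phi(\Omega)$ by the induced action of $G$. This action is transitive, since $\Omega$ is connected, and hence $\Phi(\Omega)$ is connected. Finally, Lemma~\ref{lem:contract} gives
\[\Phi(\Omega)\equiv_{2n+2}\Phi(Z_{2n+1})=Z_{2n+2}\equiv_{2n+2}\Omega\]
for every $n$. Therefore $\Phi(\Omega)\cong\Omega$.
\end{proof}

\subsection{Congruence-free inverse monoids}\label{sub:cf}
Identify $\Omega$ with $\Phi(\Omega)$ and put $H=H(\Omega)$. The action of $\Delta$ shows that $M$ is a submonoid of $H$. The word $e_Jae_J$ represents the empty map, which is a zero of $H$; we denote both by $0$. By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:dilation}(3), Proposition~\ref{prop:key} applies to $\Omega$. The relations of $Q$ hold in $H$: they hold on first cells, and on vertices without cells $G$ acts by multiplication while every $e_V$ is undefined.

For $h\in H$, let $\varphi(h)$ be the partial bijection of $\Omega$ that replaces a first cell $(1,0,x)$ by $(1,0,hx)$, and is undefined where this does not make sense. Then $\varphi(u)=e_Kg_ue_J$ for each word $u$. So $\varphi$ is an injective semigroup endomorphism of $H$ with $\varphi(0)=0$.

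For $x\in\Omega$, let $t_x$ place the cell $(1,0,x)$ at the front of the list. If $x=uo$, then $t_x=\varphi(u)t$, so $t_x\in H$. For $x,x'\in\Omega$ and $h\in H$ we have
\begin{equation}\label{eq:sep}
t_{x'}^{-1}\varphi(h)t_x=\begin{cases}1&\text{if }hx=x',\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:outer}
Let $k\in H$ and $m\geq1$. If $hk=k\varphi^m(h)$ for all $h\in H$, then $k=0$.
\end{lemma}
\begin{proof}
Suppose that $kz$ is defined. As $\Omega$ is connected, every vertex has the form $hkz=k\varphi^m(h)z$. Since $k$ is injective, its domain consists of vertices $\varphi^m(h)z$, and these all have the same $G$-coordinate as $z$. But right multiplication of the $G$-coordinate by an element of $G$ commutes with every letter of $\Sigma$, and so preserves the domain of $k$. This contradicts $G\neq1$.
\end{proof}

\begin{definition}(The monoid $P$)
Let $P$ be the monoid generated by $\Sigma$ and two symbols $c,\bar c$, subject to the finitely many relations of $Q$ and
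\[\bar cc=1,\qquad c\bar c=e_Ke_J,\qquad cy\bar c=e_Kg_ye_J\ \ (y\in\Sigma),\qquad c0=0c=\bar c0=0\bar c=0.\]
\end{definition}

\begin{proposition}\label{prop:P}
The monoid $P$ is inverse and congruence-free, and contains $H$ as a submonoid.
\end{proposition}
\begin{proof}
For each word $u$ over $\Sigma$ we have $cu\bar c=e_Kg_ue_J$ in $P$, so $u=\bar c\,e_Kg_ue_J\,c$. By Proposition~\ref{prop:key}, words that are equal in $H$ are therefore equal in $P$. Thus there is a monoid morphism $H\to P$, which we omit from the notation, and $0$ is a zero of $P$. For $h\in H$ we have
\[ch=\varphi(h)c,\qquad h\bar c=\bar c\varphi(h),\qquad c^i\bar c^{\,i}=\varphi^i(1).\]
Consequently every element of $P$ has the form $\bar c^{\,i}hc^j$, and $\bar c^{\,i}hc^j=\bar c^{\,i+1}\varphi(h)c^{j+1}$.

Let $\sim$ be a congruence on $P$ with $1\not\sim0$. Distinct $g,h\in H$ differ at some vertex $x$, where we may assume that $gx$ is defined. If $g\sim h$, then multiplying on the left by $t_{gx}^{-1}c$ and on the right by $\bar ct_x$ gives $1\sim0$, by \eqref{eq:sep}. Hence
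\begin{equation}\label{eq:onH}
g\sim h\ \Longrightarrow\ g=h\text{ in }H\qquad(g,h\in H).
\end{equation}

Now take any two $\sim$-related elements of $P$. We may write them as $\bar c^{\,i}gc^j$ and $\bar c^{\,i}hc^{j+m}$, where $m\geq0$, $g=\varphi^i(1)g\varphi^j(1)$ and $h=\varphi^i(1)h\varphi^{j+m}(1)$. Multiplying on the left by $c^i$ and on the right by $\bar c^{\,j}$ gives $g\sim hc^m$. If $m=0$, the two elements are equal by \eqref{eq:onH}.

Let $m\geq1$, and suppose that $gx$ is defined for some $x$. Then
\[1=t_{gx}^{-1}c\,g\,\bar ct_x\sim t_{gx}^{-1}c\,hc^m\,\bar ct_x=k_0c^m\]
for some $k_0\in H$. So $\bar c^{\,m}\sim k$, where $k=k_0\varphi^m(1)\in H$. For every $h'\in H$ we have $h'\bar c^{\,m}=\bar c^{\,m}\varphi^m(h')$, and hence $h'k=k\varphi^m(h')$ by \eqref{eq:onH}. Lemma~\ref{lem:outer} gives $k=0$, so that $1=\bar c^{\,m}c^m\sim0$, a contradiction. Thus $g=0$. Then $h=hc^m\bar c^{\,m}\sim0$, so $h=0$ too, and again the two elements are equal. We have shown that every congruence on $P$ is universal or is equality.

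It remains to find a non-trivial inverse quotient of $P$. Let $H_\infty$ be the direct limit of $H\to H\to\cdots$ along $\varphi$. This is an inverse semigroup with zero containing $H$, and $\varphi$ extends to an automorphism of it. The semidirect product $H_\infty\rtimes\Z$, with $(g,i)(h,j)=(g\varphi^i(h),i+j)$, is inverse. So is its Rees quotient by $\{0\}\times\Z$. In the local submonoid of this quotient at $(1_H,0)$, the assignment
\[y\mapsto(y,0)\quad(y\in\Sigma),\qquad c\mapsto(\varphi(1_H),1),\qquad\bar c\mapsto(1_H,-1)\]
satisfies the relations of $P$. The images of $c$ and $\bar c$ are mutually inverse. So the image of $P$ is an inverse monoid, and it contains $H$ as a submonoid. The kernel congruence is not universal, and is therefore equality.
\end{proof}

\begin{theorem}\label{thm:BH}
For a finitely generated inverse monoid $M$, the following are equivalent:
\begin{enumerate}
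\item $M$ has solvable word problem;
\item $M$ is a submonoid of a congruence-free inverse monoid that is finitely presented as a monoid;
\item $M$ is a subsemigroup of a congruence-free inverse monoid that is finitely presented as an inverse monoid.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:P} shows that (1) implies (2). A monoid presentation of an inverse monoid also presents it as an inverse monoid, so (2) implies (3).

That (3) implies (1) is Kuznetsov's argument (see \cite{BBMZ}). We may assume that the larger monoid is non-trivial. Its equalities $u=v$ can be enumerated from the presentation. So can its inequalities, because $u\neq v$ exactly when adding the relation $u=v$ makes every generator equal to $1$. Its word problem is therefore solvable, and so is that of $M$.
\end{proof}

\begin{remark}
Since $y=\bar c\,e_Kg_ye_J\,c$ for $y\in\Sigma$, the monoid $P$ is generated by $c$, $\bar c$, the group $G$ and the idempotents $e_J,e_K$. As $G$ is transitive on $\Lambda$, the submonoid generated by $G$, $e_J$ and $e_K$ is a quotient of a submonoid of $\mathcal{S}(G)$. The group $G$ does not depend on $M$.
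\end{remark}

The zero of $P$ plays an essential part, since without it the exponent sum of $c$ would define a morphism onto $\Z$.

\begin{question}
Can the congruence-free inverse monoid in Theorem~\ref{thm:BH} always be chosen to have no zero?
\end{question}

\begin{question}
Let $M$ be a finitely generated, recursively presented special inverse monoid. Suppose that the words representing right units that are not units can be enumerated, so that the obstruction in Theorem~\ref{thm:special}(2) disappears. Must $M$ be a submonoid of a finitely presented special inverse monoid?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACMU} F. Al-Kharousi, A.J. Cain, V. Maltcev and A. Umar, A countable family of finitely presented infinite congruence-free monoids, {\em Acta Sci. Math. (Szeged)} {\bf 81} (2015) 437--445.

\bibitem{BBMZ} J. Belk, C. Bleak, F. Matucci and M.C.B. Zaremsky, Progress around the Boone--Higman conjecture, \texttt{arXiv:2306.16356}.

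\bibitem{Be84} V.Ya. Belyaev, Imbeddability of recursively defined inverse semigroups in finitely presented semigroups, {\em Siberian Math. J.} {\bf 25} (1984) 207--212.

\bibitem{Bi09} J.-C. Birget, Monoid generalizations of the Richard Thompson groups, {\em J. Pure Appl. Algebra} {\bf 213} (2009) 264--278.

\bibitem{BORS} J.-C. Birget, A.Yu. Ol'shanskii, E. Rips and M.V. Sapir, Isoperimetric functions of groups and computational complexity of the word problem, {\em Ann. of Math.} {\bf 156} (2002) 467--518.

\bibitem{BH74} W.W. Boone and G. Higman, An algebraic characterization of groups with soluble word problem, {\em J. Austral. Math. Soc.} {\bf 18} (1974) 41--53.

\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, {\em J. Comput. System Sci.} {\bf 78} (2012) 731--764.

\bibitem{GJ} V. Gould and M. Johnson, Subset expansions of monoids, arXiv preprint (November 2025).

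\bibitem{GK} R.D. Gray and M. Kambites, Maximal subgroups of finitely presented special inverse monoids, \texttt{arXiv:2212.04204}.

\bibitem{Gr98} R.I. Grigorchuk, An example of a finitely presented amenable group not belonging to the class $EG$, {\em Sb. Math.} {\bf 189} (1998) 75--95.

\bibitem{Hi61} G. Higman, Subgroups of finitely presented groups, {\em Proc. Roy. Soc. London Ser. A} {\bf 262} (1961) 455--475.

\bibitem{IMM} S.V. Ivanov, S.W. Margolis and J.C. Meakin, On one-relator inverse monoids and one-relator groups, {\em J. Pure Appl. Algebra} {\bf 159} (2001) 83--111.

\bibitem{La} M.V. Lawson, {\em Inverse Semigroups: The Theory of Partial Symmetries}, World Scientific (1998).

\bibitem{LS} R.C. Lyndon and P.E. Schupp, {\em Combinatorial Group Theory}, Springer (1977).

\bibitem{Ma13} V. Maltcev, Finite semigroups embed in finitely presented congruence-free monoids, \texttt{arXiv:1301.5336}.

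\bibitem{Ne19} V. Nekrashevych, Simple groups of dynamical origin, {\em Ergodic Theory Dynam. Systems} {\bf 39} (2019) 707--732.

\bibitem{OS01} A.Yu. Ol'shanskii and M.V. Sapir, Length and area functions on groups and quasi-isometric Higman embeddings, {\em Internat. J. Algebra Comput.} {\bf 11} (2001) 137--170.

\bibitem{OA} OpenAI, Finite algebraic envelopes and the Boone--Higman conjecture, preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{Ro} H. Rogers, {\em Theory of Recursive Functions and Effective Computability}, McGraw-Hill (1967).

\bibitem{Sc55} J.J. Sch\"affer, On unitary dilations of contractions, {\em Proc. Amer. Math. Soc.} {\bf 6} (1955) 322.

\bibitem{Sch75} B.M. Schein, Free inverse semigroups are not finitely presentable, {\em Acta Math. Acad. Sci. Hungar.} {\bf 26} (1975) 41--52.

\end{thebibliography}
\end{document}
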